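\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\halmos}{\rule{1ex}{1.4ex}}
\newenvironment{proof}{\noindent{\em Proof}.\ }{\hspace*{\fill}$\halmos$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}
\newcommand{\rev}[2]{\underset{#2}{\overset{#1}{\rightleftharpoons}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stable Oscillations and Chaos in the Double Phosphorylation Cycle with One Reversible Catalytic Step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether sequential and distributive double phosphorylation can oscillate is a long-standing question. The usual mass action model treats its four catalytic steps as irreversible, and it was recently shown to have no Hopf bifurcations. We prove that the model has asymptotically stable periodic orbits, as well as Smale horseshoes, once a single catalytic step is allowed to run backward. No species is added. The periodic orbits occur with a backward flux that is an arbitrarily small fraction of the forward flux, and in a regime where almost no trajectory converges. Both behaviors occur at arbitrarily small ratios of enzyme to substrate, and both persist in the fully reversible, thermodynamically consistent cycle. The existence of periodic orbits under exactly irreversible catalysis is not decided here.
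\end{abstract}

\section{Introduction}

In the dual futile cycle, a kinase $E$ converts a substrate $S_0$ into $S_1$ and then into $S_2$, releasing it in between, and a phosphatase $F$ undoes the two modifications in the opposite order. The cycle describes one tier of a MAPK cascade, and it is the standard example of a biochemical switch. It has at most three steady states \cite{WS2} and it can be bistable \cite{MHK,HR1}.

Wang and Sontag \cite{WS} asked whether convergence to steady states is all that this motif can do. They extended Hirsch's generic convergence theorem \cite{Hirsch} to singular perturbations of monotone systems, and deduced that almost every trajectory converges when the rate constants are fixed and the enzymes are scarce enough. Whether oscillations occur for other parameters became a well-known problem \cite{CS}. After partial results in \cite{CFM,FK}, Vassena \cite{Vassena} proved that the mass action model has no Hopf bifurcation for any choice of parameters. He also found Hopf bifurcations for more general kinetics, but these take place at unstable steady states, and the small cycles that they create are unstable.

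Oscillations are known when the architecture of the cycle is changed. One may modify the sites in random or cyclic order \cite{JOU,CM}, make one enzyme processive \cite{SK,CMS}, or couple several tiers \cite{HR2}. Chaos has been observed numerically when two substrates, with two sites each, share the enzymes \cite{YOU}.

We keep the architecture, the nine species and the mass action law. We drop only the idealization that an enzyme never rebinds its product to form the complex from which that product was released. Exact irreversibility would require an infinite free energy of ATP hydrolysis, and it has been criticized on enzymological grounds \cite{XG}. With one site it makes no difference to the dynamics, since the cycle is globally convergent with or without rebinding \cite{ES}. We show that with two sites the single reaction $S_2+E\to C_2$, which reverses the release of $S_2$ by the kinase, is enough for stable oscillations and for chaos. As far as we know, neither has been proved before for a sequential distributive double phosphorylation cycle.

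The mechanism has two parts. First, a rise in $S_1$ slowly traps the kinase in the complex $C_2$, which cuts the production of $S_1$. This gives an oscillator whose damping can be made very small. Second, $S_1$ occupies the phosphatase, so that $S_2$ accumulates and, after a delay, traps more kinase by rebinding. This delayed negative feedback overcomes the damping.

As in \cite{WS}, the main tool is geometric singular perturbation theory, but we use a different limit, in which four variables survive. Stable periodic orbits are then found by averaging. Chaos comes from a Shilnikov homoclinic orbit, which we compute by hand in a further limit consisting of a linear equation and an elastic wall. The use of piecewise linear third order equations to exhibit Shilnikov orbits goes back to Arneodo, Coullet and Tresser \cite{ACT}. The threshold created by tight binding is the molecular titration effect of \cite{BL}, and the final step of switching on reactions with small rate constants is a standard inheritance argument \cite{Banaji}.

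Section \ref{state} contains the model and the main theorem. Section \ref{pre} collects the tools from dynamical systems, and Section \ref{details} gives the proof. In Section \ref{application} we treat the thermodynamically consistent cycle and return to the irreversible one. Section \ref{conclusion} lists what remains open.

\section{Statement of the Main Theorem}
\label{state}

We use the notation of \cite{WS}, with backward constants for the catalytic steps:
\[
S_0+E\rev{k_1}{k_{-1}}C_1\rev{k_2}{k_{-2}}S_1+E\rev{k_3}{k_{-3}}C_2\rev{k_4}{k_{-4}}S_2+E,
\]
\[
S_2+F\rev{h_1}{h_{-1}}C_3\rev{h_2}{h_{-2}}S_1+F\rev{h_3}{h_{-3}}C_4\rev{h_4}{h_{-4}}S_0+F.
\]
The net mass action fluxes are
\begin{align*}
I_1&=k_1[S_0][E]-k_{-1}[C_1], & J_1&=h_1[S_2][F]-h_{-1}[C_3],\\
I_2&=k_2[C_1]-k_{-2}[S_1][E], & J_2&=h_2[C_3]-h_{-2}[S_1][F],\\
I_3&=k_3[S_1][E]-k_{-3}[C_2], & J_3&=h_3[S_1][F]-h_{-3}[C_4],\\
I_4&=k_4[C_2]-k_{-4}[S_2][E], & J_4&=h_4[C_4]-h_{-4}[S_0][F],
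\end{align*}
and the equations are
\begin{equation}
\label{full}
\begin{aligned}
{}[S_0]'&=J_4-I_1, &\quad [C_1]'&=I_1-I_2, &\quad [C_2]'&=I_3-I_4,\\
[S_2]'&=I_4-J_1, & [C_3]'&=J_1-J_2, & [C_4]'&=J_3-J_4.
\end{aligned}
\end{equation}
The remaining three concentrations are determined by the positive totals
\begin{gather*}
E_{tot}=[E]+[C_1]+[C_2],\qquad F_{tot}=[F]+[C_3]+[C_4],\\
S_{tot}=[S_0]+[S_1]+[S_2]+[C_1]+[C_2]+[C_3]+[C_4].
\end{gather*}
The state space $D\subset\mathbb R^6$ is the compact, positively invariant polytope on which all nine concentrations are nonnegative.

The model of \cite{WS,Vassena} has $k_{-2}=k_{-4}=h_{-2}=h_{-4}=0$. We call it the \emph{irreversible cycle}. The main theorem concerns the network with one more reaction:

\begin{description}
\item[{\bf R}] $k_{-2}=h_{-2}=h_{-4}=0$, and the other thirteen rate constants are positive.
\end{description}

\begin{define}
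A flow has a \emph{horseshoe} if it has a hyperbolic periodic orbit whose stable and unstable manifolds meet transversally along a homoclinic orbit.
\end{define}

By the Smale--Birkhoff theorem \cite{GH}, such a flow has a hyperbolic invariant set on which a return map is conjugate to the full shift on two symbols. In particular, it has positive topological entropy and infinitely many periodic orbits.

\begin{thm}
\label{main}
Let $\eta>0$. Each of the following holds for some choice of rate constants satisfying {\bf R} and of totals satisfying $E_{tot}+F_{tot}<\eta S_{tot}$.
\begin{enumerate}
\item System \eqref{full} has a hyperbolic, asymptotically stable periodic orbit in the interior of $D$, along which
\begin{equation}
\label{weak}
k_{-4}[S_2][E]<\eta\,k_4[C_2].
\end{equation}
Moreover, $D$ contains exactly one steady state, which is hyperbolic and unstable. The initial conditions whose trajectories converge form a set of measure zero.
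\item System \eqref{full} has a horseshoe in the interior of $D$.
\end{enumerate}
Each conclusion persists under all sufficiently small changes of the three totals and of the sixteen nonnegative rate constants.
\end{thm}

\begin{rk}
The network is symmetric under the exchange of $E$ with $F$ and $S_0$ with $S_2$. The theorem therefore also holds with $h_{-4}$ in place of $k_{-4}$.

The rate constants depend on $\eta$. This differs from the setting of \cite{WS}, where they are fixed before the enzyme totals are made small.
\end{rk}

\section{Persistence of Periodic Orbits and Horseshoes}
\label{pre}

Hyperbolic equilibria, hyperbolic periodic orbits and horseshoes persist under perturbations that are $C^1$-small on a large enough compact set. We use this without further comment. We also need two classical theorems. The first is due to Fenichel \cite{Fenichel}.

\begin{lemma}
\label{l:Fenichel}
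Consider a smooth system $\xi'=G(\xi,\zeta,\eps)$, $\eps\zeta'=H(\xi,\zeta,\eps)$. Suppose that $H(\xi,m_0(\xi),0)=0$ for a smooth function $m_0$, and that $D_\zeta H(\xi,m_0(\xi),0)$ is Hurwitz, for all $\xi$ near a compact set $\Omega$. Then for small $\eps>0$ there is a locally invariant, normally attracting manifold $\zeta=m(\xi,\eps)$ over $\Omega$, with $m(\cdot,\eps)\to m_0$ in $C^1$. A neighborhood of this manifold is invariantly fibered by strong stable manifolds.
\end{lemma}

The vector field on this manifold is $C^1$-close to the reduced field $G(\xi,m_0(\xi),0)$. For a hyperbolic orbit in the manifold, the stable manifold in the full space contains the strong stable fibers over its stable manifold in the reduced space. Hence hyperbolic equilibria and periodic orbits of the reduced system persist in the full system with the same unstable dimension, and horseshoes persist as well.

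The second is Shilnikov's theorem \cite{Shilnikov}, \cite[Section 6.5]{GH}, stated with time reversed.

\begin{lemma}
\label{l:Shilnikov}
Suppose that a smooth vector field in $\mathbb R^3$ has an orbit homoclinic to an equilibrium with eigenvalues $-\mu$ and $\alpha\pm i\omega$, where $\omega\neq0$ and $0<\alpha<\mu$. Then it has a horseshoe.
\end{lemma}

Both parts of Theorem \ref{main} use the following form of averaging. Consider a smooth system
\begin{equation}
\label{av}
\xi'=G(\xi,w,\delta),\qquad w'=\delta^jH(\xi,w,\delta),
\end{equation}
where $w$ is a scalar and $j$ is a positive integer. Suppose that $\xi'=G(\xi,w_0,0)$ has a hyperbolic periodic orbit $\gamma$. Let $\gamma_w$ be its continuation for $w$ near $w_0$, and let $\bar H(w)$ be the time average of $H(\cdot,w,0)$ over $\gamma_w$.

\begin{lemma}
\label{l:av}
Assume that $\bar H(w_0)=0$ and $\bar H'(w_0)\neq0$. Then for small $\delta>0$ system \eqref{av} has a hyperbolic periodic orbit $\gamma^\delta$, which tends to $\gamma\times\{w_0\}$ as $\delta\to0$. Moreover:
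\begin{enumerate}
\item If $\gamma$ is asymptotically stable and $\bar H'(w_0)<0$, then $\gamma^\delta$ is asymptotically stable.
\item If $\gamma$ has a transverse homoclinic orbit, then so does $\gamma^\delta$. This orbit stays in a bounded set independent of $\delta$, with $w$ in any prescribed neighborhood of $w_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\rho>0$. We may change the equations for $|w-w_0|>2\rho$ so that $w$ ranges over a circle and $\gamma_w$ is defined for every $w$. At $\delta=0$, the torus $Z=\bigcup_w\gamma_w\times\{w\}$ is normally hyperbolic. It persists for small $\delta$ as a torus $Z^\delta$. This torus, and compact pieces of its stable manifold and of its strong unstable fibers, vary continuously in the $C^1$ topology \cite{HPS}.

Use $w$ as a coordinate on a cross section of $Z^\delta$. For $|w-w_0|\le\rho$ the return map is
\[
w\mapsto w+\delta^j\big(T(w)\bar H(w)+o(1)\big),
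\]
where $T(w)$ is the period of $\gamma_w$ and the error tends to zero in $C^1$. This map has a hyperbolic fixed point near $w_0$, which defines $\gamma^\delta$. If $\bar H'(w_0)<0$, the fixed point attracts the whole interval $|w-w_0|\le\rho$. This proves the first assertion.

For the second we may assume that $\bar H'(w_0)<0$, by reversing time if necessary. Then $W^s(\gamma^\delta)$ contains all strong stable fibers over the part of $Z^\delta$ where $|w-w_0|<\rho/2$, and $W^u(\gamma^\delta)$ is the union of the strong unstable fibers over $\gamma^\delta$. On compact pieces, these manifolds converge in $C^1$ to
\[
\bigcup_{|w-w_0|<\rho/2}W^s(\gamma_w)\times\{w\}\qquad\mbox{and}\qquad W^u(\gamma)\times\{w_0\}.
\]
The limits meet transversally along the given homoclinic orbit, because the first has a tangent vector with nonzero $w$-component. So the intersection persists. The resulting orbit stays in the region where the equations were not changed.
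\end{proof}

\section{Details of the Proof}
\label{details}

We first reduce \eqref{full} to four equations and locate the steady states. We then find a stable periodic orbit and a horseshoe in the reduced system. Several rate constants are set equal to zero along the way, and are made positive at the end.

\subsection{Reduction to four equations}

Fix positive numbers $p,\beta,\kappa,\sigma,k_4,h_1,h_2,h_4$ and nonnegative numbers $r,k_{-3},h_{-1}$. For small $\eps>0$ put
\begin{equation}
\label{scaling}
\begin{gathered}
k_1=p\eps^2,\quad k_2=\frac1\eps,\quad k_3=\beta\eps,\quad k_{-4}=r\eps,\quad h_3=\frac p{\kappa\eps},\\
k_{-1}=k_{-2}=h_{-2}=h_{-3}=h_{-4}=0,\\
E_{tot}=\frac1\eps+p,\quad F_{tot}=\frac1{h_4}\Big(\frac p\eps-\sigma\Big),\quad S_{tot}=\frac1{\eps^2}+F_{tot}.
\end{gathered}
\end{equation}
Note that $(E_{tot}+F_{tot})/S_{tot}=O(\eps)$. Write
\[
x=[S_1],\quad y=[S_2],\quad f=[F],\quad b=[C_2],\quad c=[C_3],\quad z=x-f,
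\]
and define
\[
\hat x(z)=\frac{\sqrt{z^2+4\kappa}+z}2,\qquad \hat f(z)=\frac{\sqrt{z^2+4\kappa}-z}2.
\]
These are the positive solutions of $x-f=z$, $xf=\kappa$. The reduced system will be
\begin{equation}
\label{red}
\begin{aligned}
z'&=\sigma-pb+h_4(\hat f+c)-\beta\hat x+k_{-3}b+h_1y\hat f-h_{-1}c,\\
b'&=\beta\hat x+ry-(k_{-3}+k_4)b,\\
y'&=k_4b-ry-h_1y\hat f+h_{-1}c,\\
c'&=h_1y\hat f-(h_{-1}+h_2)c,
\end{aligned}
\end{equation}
on the domain $z\in\mathbb R$, $b,y,c>0$.

\begin{lemma}
\label{l:lift}
For small $\eps$, each hyperbolic equilibrium or periodic orbit of \eqref{red} gives rise to one of \eqref{full} in the interior of $D$, with the same unstable dimension. Its coordinates $(z,b,y,c)$ converge to those of the given orbit as $\eps\to0$. If \eqref{red} has a horseshoe, then \eqref{full} has a horseshoe in the interior of $D$.
\end{lemma}

\begin{proof}
Define $A$ by $[C_1]=p+\eps A$, and take $(A,f,z,b,y,c)$ as coordinates, with $x=z+f$. The conservation laws give
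\begin{equation}
\label{rest}
\begin{gathered}
{}[E]=\frac1\eps-b-\eps A,\qquad h_4[C_4]=\frac p\eps-\sigma-h_4(f+c),\\
[S_0]=\frac1{\eps^2}-z-y-b-[C_1].
\end{gathered}
\end{equation}
Below, each $O(\eps)$ is $\eps$ times a polynomial in the coordinates and $\eps$. From $\eps A'=I_1-I_2$, $x'=I_2-I_3+J_2-J_3$ and $f'=J_2-J_1+J_4-J_3$ we obtain
\begin{align*}
\eps A'&=-A-pb+O(\eps),\\
x'&=\frac p\eps\Big(1-\frac{xf}\kappa\Big)+A-\beta x+k_{-3}b+h_2c+O(\eps),\\
f'&=\frac p\eps\Big(1-\frac{xf}\kappa\Big)-\sigma-h_4(f+c)-h_1yf+(h_{-1}+h_2)c.
\end{align*}
The singular terms cancel in $z'=x'-f'$. So the fast variables are $A$ and $f$, with
\[
\eps A'=-A-pb+O(\eps),\qquad \eps f'=p\Big(1-\frac{(z+f)f}\kappa\Big)+O(\eps),
\]
and the slow equations are
\begin{align*}
z'&=\sigma+A+h_4(f+c)-\beta x+k_{-3}b+h_1yf-h_{-1}c+O(\eps),\\
b'&=\beta x+ry-(k_{-3}+k_4)b+O(\eps),\\
y'&=k_4b-ry-h_1yf+h_{-1}c+O(\eps),\\
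c'&=h_1yf-(h_{-1}+h_2)c.
\end{align*}
On the critical manifold $A=-pb$, $f=\hat f(z)$, the fast Jacobian is diagonal, with entries $-1$ and $-p(\hat x+\hat f)/\kappa$. The reduced field is \eqref{red}. Apply Lemma \ref{l:Fenichel} on a compact neighborhood of the orbits in question. By \eqref{rest}, all nine concentrations are positive on the slow manifold when $\eps$ is small.
\end{proof}

\subsection{Steady states}

Lemma \ref{l:lift} describes only a bounded part of $D$. The next lemma excludes steady states elsewhere.

\begin{lemma}
\label{l:unique}
Suppose that $k_{-3}=h_{-1}=0$ and $ph_2>h_4k_4$. Then \eqref{red} has exactly one equilibrium. If it is hyperbolic, then \eqref{full} has exactly one steady state in $D$ for small $\eps$.
\end{lemma}

\begin{proof}
At an equilibrium of \eqref{red}, with $x=\hat x(z)$, we have
\[
c=\frac{\beta x}{h_2},\qquad y=\frac{\beta x^2}{h_1\kappa},\qquad b=\frac{\beta x+ry}{k_4},\qquad \sigma=pb-h_4c-\frac{h_4\kappa}x.
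\]
Since $ph_2>h_4k_4$, the last expression increases strictly from $-\infty$ to $+\infty$ as $x$ runs through $(0,\infty)$. This proves the first claim.

Now take any steady state of \eqref{full} in $D$, and put $u=\eps[E]$ and $s=\eps^2[S_0]$. The steady state equations give $[C_1]=psu$, $h_4[C_4]=psu/\eps$, and
\begin{equation}
\label{ss1}
xf=\kappa su,\qquad h_2c=h_1yf=\beta xu,\qquad k_4b=(\beta x+ry)u.
\end{equation}
The conservation laws become
\begin{gather}
u=1+\eps(p-psu-b),\qquad s=1+\eps^2(f-x-y-psu-b),\label{ss2}\\
h_4(f+c)=p(1-su)/\eps-\sigma.\label{ss3}
\end{gather}
Since $f\le F_{tot}$, both $u$ and $s$ are at most $1+O(\eps)$.

Suppose that $f\to\infty$ along a sequence of steady states with $\eps\to0$. By \eqref{ss1}, $x$, $y$ and $b$ tend to zero. Then $su\ge1-O(\eps)$ by \eqref{ss2}, and \eqref{ss3} bounds $f$, a contradiction. Thus $f=O(1)$.

It follows from \eqref{ss2} that $s\le1+O(\eps^2)$ and $su\le1-\eps b+O(\eps)$. So \eqref{ss3} gives $h_4c\ge pb-O(1)$. On the other hand, $h_2c\le k_4b$ by \eqref{ss1}. As $ph_2>h_4k_4$, both $b$ and $c$ are bounded. Then $u=1+O(\eps)$ by \eqref{ss2} and $su=1+O(\eps)$ by \eqref{ss3}, so $A=p(su-1)/\eps$ is bounded. Finally, \eqref{ss1} shows in turn that $x$ is bounded, that $f$ is bounded away from zero, and that $y$ is bounded.

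Every limit point of steady states as $\eps\to0$ therefore lies on the critical manifold, over the unique equilibrium of \eqref{red}. At that point the right-hand sides of the fast and slow equations have a nonsingular Jacobian, since the fast block and its Schur complement are nonsingular. The implicit function theorem gives uniqueness.
\end{proof}

\subsection{A stable periodic orbit}

\begin{lemma}
\label{l:cycle}
For each $\eta>0$ there are parameters with $r>0$, $k_{-3}=h_{-1}=0$ and $ph_2>h_4k_4$ such that \eqref{red} has a hyperbolic, asymptotically stable periodic orbit on which $ry<\eta k_4b$, and such that the equilibrium of \eqref{red} is hyperbolic with two unstable eigenvalues.
\end{lemma}

\begin{proof}
Let $\ell\in(0,1/4)$, to be chosen below. For small $\delta>0$ put $k_{-3}=h_{-1}=0$ and
\begin{equation}
\label{par1}
\begin{gathered}
p=\delta^{-3},\quad \beta=\delta^3,\quad r=\delta,\quad \kappa=\delta^2,\quad \sigma=\frac1{\delta\ell},\\
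k_4=\delta\ell,\quad h_1=\delta^{-2},\quad h_2=1,\quad h_4=\frac1{4\delta}.
\end{gathered}
\end{equation}
Then $ph_2>h_4k_4$. Introduce $v=\sigma-pb$, $Y=y/\delta^3$ and $W=c/\delta^3$. Since $\hat f=\delta^2/\hat x$, system \eqref{red} becomes
\begin{equation}
\label{osc}
\begin{aligned}
z'&=v+\frac\delta{4\hat x}+\frac{\delta^2W}4+\delta^3\Big(\frac Y{\hat x}-\hat x\Big),\\
v'&=1-\hat x-\delta(Y+\ell v),\\
Y'&=1-\frac Y{\hat x}-\delta(Y+\ell v),\\
W'&=\frac Y{\hat x}-W.
\end{aligned}
\end{equation}
For $z>0$ we have $\hat x=z+O(\delta^2)$, and the equations are smooth in $\delta$ at $\delta=0$.

Write $z=1+a\cos\varphi$ and $v=-a\sin\varphi$ with $0<a<1$, and let $w=a^2/2$. Then
\[
w'=\delta\Big(\frac{z-1}{4z}-vY-\ell v^2+O(\delta)\Big).
\]
So \eqref{osc} has the form \eqref{av} with $\xi=(\varphi,Y,W)$. At $\delta=0$,
\[
\varphi'=1,\qquad Y'=1-\frac Y{1+a\cos\varphi},\qquad W'=\frac Y{1+a\cos\varphi}-W.
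\]
The equations for $Y$ and $W$ are linear and triangular, with negative diagonal coefficients. They have a unique periodic solution, which is positive, exponentially attracting and smooth in $a$. Denote averages over it by $\langle\cdot\rangle$, and put $\Phi(a)=-\langle vY\rangle$. Since $\langle1/z\rangle=(1-a^2)^{-1/2}$,
\[
\bar H=\frac{a^2}2\big(N(a)-\ell\big),\qquad N(a)=\frac2{a^2}\Big(\Phi(a)+\frac14-\frac1{4\sqrt{1-a^2}}\Big).
\]
For small $a$ we have $Y=1+\frac a2(\cos\varphi+\sin\varphi)+O(a^2)$. Hence $\Phi(a)=a^2/4+O(a^3)$, and $N(a)\to1/4$ as $a\to0$. For every $a$, integration by parts gives
\[
\Phi(a)=-\langle z'Y\rangle=\langle zY'\rangle=1-\langle Y\rangle<1,
\]
so $N(a)\to-\infty$ as $a\to1$.

By Sard's theorem we may take $\ell\in(0,1/4)$ to be a regular value of $N$. At the smallest solution $a_0$ of $N(a)=\ell$ we have $N'(a_0)<0$. Lemma \ref{l:av} now gives a hyperbolic, asymptotically stable periodic orbit for small $\delta$. On it $b,y,c$ are positive, and
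\[
\frac{ry}{k_4b}=\frac{\delta Y}{1-\delta\ell v}=O(\delta).
\]

At $\delta=0$, system \eqref{osc} has the equilibrium $(z,v,Y,W)=(1,0,1,1)$, with eigenvalues $\pm i,-1,-1$. It continues to small $\delta$, and it is the only equilibrium by Lemma \ref{l:unique}. Eliminating $v,Y,W$ from the linearized equations, we find that the eigenvalue $\lambda$ near $i$ satisfies
\begin{equation}
\label{char}
\Big(\lambda+\frac\delta4\Big)(\lambda+\delta\ell)+1+\frac\delta{\lambda+1}=O(\delta^2).
\end{equation}
Thus $\operatorname{Re}\lambda=\frac\delta2(\frac14-\ell)+O(\delta^2)$, which is positive for small $\delta$.
\end{proof}

\subsection{A homoclinic orbit}

The horseshoe will come from the three-dimensional system
\begin{equation}
\label{jerk}
z'=v,\qquad v'=-v-Y-B\hat x(z),\qquad Y'=K\big(1-\hat f(z)\big).
\end{equation}

\begin{lemma}
\label{l:hom}
There are positive $B$, $K$ and $\kappa$ for which \eqref{jerk} has a horseshoe.
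\end{lemma}

\begin{proof}
Write $K=\mu^2(\mu-1)$ with $\mu$ near $2$. We start with $\kappa=0$, so that $\hat x=\max(z,0)$ and $\hat f=\max(-z,0)$.

\emph{The half-space $z<0$.} Here $\zeta=z+1$ satisfies $\zeta'''+\zeta''+K\zeta=0$, and
\[
\lambda^3+\lambda^2+K=(\lambda+\mu)\big(\lambda^2-(\mu-1)\lambda+\mu(\mu-1)\big).
\]
So the equilibrium $O=(-1,0,0)$ is a saddle-focus. At $\mu=2$ its eigenvalues are $-2$ and $(1\pm i\sqrt7)/2$. The function
\[
L=\mu(\mu-1)(z+1)-\mu v-Y
\]
satisfies $L'=-\mu L$, so the unstable plane of $O$ is $L=0$. The stable line has direction $(1,-\mu,-\mu(\mu-1))$, and it meets $z=0$ at
\[
P^-(\mu)=\big(0,-\mu,-\mu(\mu-1)\big).
\]

\emph{The half-space $z>0$.} With $\tau=\sqrt B\,t$ and $Z=\sqrt B\,z$, the equations are
\[
\frac{dZ}{d\tau}=v,\qquad \frac{dv}{d\tau}=-Z-\frac{v+Y}{\sqrt B},\qquad \frac{dY}{d\tau}=\frac K{\sqrt B}.
\]
For large $B$ this is a regular perturbation of a rotation. The backward orbit of $P^-(\mu)$ therefore makes half a turn, and crosses $z=0$ transversally within $O(B^{-1/2})$ of
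\[
P^+(\mu)=\big(0,\mu,-\mu(\mu-1)\big),
\]
uniformly for $\mu$ near $2$. The crossing point depends continuously on $\mu$. We have
\begin{equation}
\label{split}
L\big(P^+(\mu)\big)=\mu(\mu-2),
\end{equation}
which changes sign at $\mu=2$.

\emph{The return to $O$.} For $\mu=2$, the solution of the linear equation through $P^+(2)$ is
\[
\zeta(t)=\frac4{\sqrt7}\,e^{t/2}\cos(\omega t-\phi),\qquad \omega=\frac{\sqrt7}2,\quad \cos\phi=\frac{\sqrt7}4,\quad 0<\phi<\frac\pi2.
\]
If $-\pi\le\omega t<0$, then $\cos(\omega t-\phi)<\cos\phi$, so $\zeta(t)<1$. If $\omega t<-\pi$, then $\zeta(t)\le\frac4{\sqrt7}e^{-\pi/\sqrt7}<1$. So this solution stays in $z<0$ for all $t<0$, and it tends to $O$ as $t\to-\infty$.

Let $Q$ be its position at $t=-1$. Choose a small closed disk $\Delta$ centered at the $(z,v)$-coordinates of $Q$, and a small $\rho>0$. The backward flow contracts the plane $L=0$. Hence, for $|\mu-2|\le\rho$, the backward orbits of all points of this plane over $\Delta$ stay in one compact subset of $z<0$.

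Follow the stable manifold of $O$ backward through $z>0$, and then for one more unit of time. Call the resulting point $Q(\mu)$. Decrease $\rho$ if necessary, and then fix $B$ large. Then $Q(\mu)$ lies over the interior of $\Delta$ for $|\mu-2|\le\rho$. By \eqref{split} and $L'=-\mu L$, the points $Q(2-\rho)$ and $Q(2+\rho)$ give opposite signs to $L$.

\emph{Smoothing.} Now let $\kappa>0$ tend to zero, with $B$ fixed. The functions $\hat x$ and $\hat f$ differ from their Lipschitz limits by at most $\sqrt\kappa$. So solutions converge uniformly on bounded time intervals. On compact subsets of $z<0$, the vector field converges with all derivatives. By the stable manifold theorem, the following hold for small $\kappa$ and $|\mu-2|\le\rho$.
\begin{itemize}
\item The equilibrium $O$ persists, and its eigenvalues satisfy the inequalities of Lemma \ref{l:Shilnikov}.
\item Its unstable manifold contains a graph $Y=U_\mu(z,v)$ over $\Delta$, continuous in $\mu$ and uniformly close to the plane $L=0$.
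\item Its stable manifold contains a point $\tilde Q(\mu)$, continuous in $\mu$ and uniformly close to $Q(\mu)$.
\end{itemize}
The value of $U_\mu(z,v)-Y$ at $\tilde Q(\mu)$ has opposite signs at $\mu=2\pm\rho$. It vanishes for some $\mu$ in between, and the orbit of $\tilde Q(\mu)$ is then homoclinic. As the vector field is smooth for $\kappa>0$, Lemma \ref{l:Shilnikov} applies.
\end{proof}

\subsection{A horseshoe in the reduced system}

\begin{lemma}
\label{l:horse}
There are parameters with $r>0$ for which \eqref{red} has a horseshoe.
\end{lemma}

\begin{proof}
Fix $B$, $K$ and $\kappa$ as in Lemma \ref{l:hom}. Let $\gamma$ be a hyperbolic periodic orbit of \eqref{jerk} with a transverse homoclinic orbit. For positive $\theta_0,\theta_1$, to be chosen below, and small $\delta>0$, put
\begin{gather*}
p=\delta^{-2},\quad \beta=B\delta^2,\quad r=\delta,\quad \sigma=\delta^{-1},\quad k_{-3}=\delta\theta_0,\quad k_4=1-\delta\theta_0,\\
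h_1=h_{-1}=\delta K,\quad h_2=\delta^2\theta_1,\quad h_4=\delta.
\end{gather*}
Introduce $v$, $Y$ and $w$ by
\[
b=\delta-\delta^2v,\qquad y=1+\delta Y,\qquad b+y+c=1+w.
\]
Then $v=\sigma-pb$ and $c=w+O(\delta)$. Adding the last three equations of \eqref{red} gives $w'=\beta\hat x-k_{-3}b-h_2c$. So \eqref{red} becomes
\begin{align*}
z'&=v+O(\delta),\\
v'&=-v-Y-B\hat x(z),\\
Y'&=K\big(w-\hat f(z)\big)+O(\delta),\\
w'&=\delta^2\big(B\hat x(z)-\theta_0-\theta_1w+O(\delta)\big),
\end{align*}
with right-hand sides smooth in $\delta$. This has the form \eqref{av}. At $\delta=0$ and $w=1$, the first three equations are \eqref{jerk}.

Let $X(w)>0$ be the average of $B\hat x$ over the continuation $\gamma_w$. This function does not depend on $\theta_0$ or $\theta_1$, and
\[
\bar H(w)=X(w)-\theta_0-\theta_1w.
\]
Choose $\theta_1\in(0,X(1))$ different from $X'(1)$, and let $\theta_0=X(1)-\theta_1$. Then $\bar H$ has a simple zero at $w=1$, and Lemma \ref{l:av} gives a horseshoe for small $\delta$. On it $v$ and $Y$ are bounded independently of $\delta$, and $w$ is close to $1$. Hence $b$, $y$ and $c$ are positive.
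\end{proof}

\subsection{Proof of Theorem \protect\ref{main}}

\begin{proof}
For the first part, fix the parameters given by Lemma \ref{l:cycle} and use \eqref{scaling} with $\eps$ small. By Lemma \ref{l:lift}, system \eqref{full} has a hyperbolic, asymptotically stable periodic orbit, and a hyperbolic steady state with two unstable eigenvalues. Both lie in the interior of $D$. By Lemma \ref{l:unique} there is no other steady state in $D$. Along the periodic orbit we have $k_{-4}[S_2][E]=ry\,(1+O(\eps))$, so \eqref{weak} holds.

For the second part, fix the parameters given by Lemma \ref{l:horse} and apply Lemma \ref{l:lift}. In both cases $E_{tot}+F_{tot}<\eta S_{tot}$ for small $\eps$.

Now fix $\eps$. The vector field \eqref{full} is polynomial in the rate constants and the totals. So the periodic orbit, the inequality \eqref{weak}, the hyperbolic steady state and the horseshoe persist under small changes of these nineteen parameters. Uniqueness of the steady state persists too. Indeed, by compactness all steady states for nearby parameters are close to the original one, and there the implicit function theorem applies. In particular, we may give small positive values to those of $k_{-1},k_{-3},h_{-1},h_{-3}$ that were zero, and then {\bf R} holds.

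Finally, in the first part every convergent trajectory lies in the stable manifold of the unique steady state. This is an immersed manifold of dimension four in $\mathbb R^6$, so it has measure zero.
\end{proof}

\section{Applications}
\label{application}

\subsection{The thermodynamically consistent cycle}

When all sixteen constants are positive, the network contains two futile loops, one for each site. Their ratios of forward to backward rate constants are
\[
\Gamma_1=\frac{k_1k_2h_3h_4}{k_{-1}k_{-2}h_{-3}h_{-4}},\qquad
\Gamma_2=\frac{k_3k_4h_1h_2}{k_{-3}k_{-4}h_{-1}h_{-2}}.
\]
One turn of either loop hydrolyzes one molecule of ATP. If ATP, ADP and phosphate are held at fixed concentrations, thermodynamics therefore requires $\Gamma_1=\Gamma_2=\Gamma$, where $\log\Gamma$ is the free energy released by hydrolysis in units of $k_BT$.

\begin{cor}
Let $\eta>0$. For every sufficiently large $\Gamma$, each of the two conclusions of Theorem \ref{main} holds for some choice of sixteen positive rate constants with $\Gamma_1=\Gamma_2=\Gamma$, and of totals with $E_{tot}+F_{tot}<\eta S_{tot}$.
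\end{cor}

\begin{proof}
Keep the totals and the thirteen positive constants given by Theorem \ref{main}. Determine $k_{-2}=h_{-4}$ from $\Gamma_1=\Gamma$, and $h_{-2}$ from $\Gamma_2=\Gamma$. These three constants tend to zero as $\Gamma\to\infty$, so the last statement of the theorem applies.
\end{proof}

\subsection{The irreversible cycle}

The same limit explains why so small a backward flux can have so large an effect.

\begin{pro}
For every $\eta>0$, the irreversible cycle has, for suitable parameters, a linearly stable steady state whose eigenvalues of largest real part are a nonreal pair $\lambda,\bar\lambda$ with $|\operatorname{Re}\lambda|<\eta\,|\operatorname{Im}\lambda|$.
\end{pro}

\begin{proof}
Use \eqref{par1}, but with $r=0$. This deletes the terms $-\delta Y$ from \eqref{osc}, and the term $\delta/(\lambda+1)$ from \eqref{char}. Two eigenvalues are then $\pm i-\frac\delta2(\frac14+\ell)+O(\delta^2)$, and the other two are near $-1$. Fix $\delta$ small. As $\eps\to0$, four eigenvalues of \eqref{full} converge to these, and the real parts of the two fast ones tend to $-\infty$. Fix $\eps$ small, and give $k_{-1},k_{-3},h_{-1},h_{-3}$ small positive values.
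\end{proof}

By the Perron--Frobenius theorem, a flow with eventually positive derivatives with respect to a cone has a real dominant eigenvalue at each equilibrium. So this property, on which \cite{WS} relies in the limit of scarce enzymes, does not hold for the irreversible cycle at general parameters.

\section{Conclusions}
\label{conclusion}

Sequential distributive double phosphorylation, with one kinase, one phosphatase and one complex per step, can act as a clock as well as a switch, and it can have chaotic trajectories. It is enough that the kinase rebind its final product. Generic convergence can then fail completely, even when the enzymes are much less abundant than the substrate and the backward flux is negligible along the limit cycle.

Two questions remain. We have not decided whether the exactly irreversible cycle has periodic orbits. By \cite{Vassena}, any such orbit would have to arise without a Hopf bifurcation. Also, the horseshoes found here are not attracting, and we have not shown that chaotic attractors exist. Finally, our parameters are widely separated in magnitude, and we make no claim that they match those of a particular kinase.

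\end{document}
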